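\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{corD}{Corollary D}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Finiteness of Dziobek configurations]{Finiteness of Dziobek configurations\\ for any number of bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{70F10, 70F15, 14H05}
\keywords{Central configurations, Dziobek configurations, finiteness, logarithmic potential, Fekete points}

\begin{abstract}
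For the logarithmic potential, any $n$ positive masses have only finitely many central configurations of dimension $n-2$, and their number is at most $(2n-1)^n$. For this potential and this dimension, the finiteness problem of Chazy and Wintner is thus solved for every $n$, without exceptional masses. For the Newtonian potential we obtain less. The configurations of dimension $n-2$ that are not inscribed in a sphere form a set of dimension at most one for all positive masses, and this set is finite unless the masses satisfy an explicit relation between square roots. Both results come from one identity, which forces a Lagrange multiplier to vanish at infinity on every curve of solutions. It follows that $d+3$ positive logarithmic charges on $S^d$ have finitely many equilibria outside great subspheres, and that a sufficiently dominant mass leaves only finitely many nonconvex Newtonian configurations of dimension $n-2$.
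\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Central configurations}
Let $n\ge3$ bodies with masses $m_i>0$ and charges $e_i>0$ occupy distinct points $q_i$ of a Euclidean space. Put
\[
r_{ij}=|q_i-q_j|,\qquad M=\sum_im_i,\qquad c=\frac1M\sum_im_iq_i ,
\]
and fix a rational exponent $\alpha$ with $-2<\alpha<2$. We call $q=(q_1,\dots,q_n)$ a \emph{central configuration} (CC) if there is $\lambda\in\R$ with
\begin{equation}\label{eq:cc}
\sum_{j\ne i}\frac{e_ie_j}{r_{ij}^{\alpha+2}}\,(q_j-q_i)+\lambda\,m_i(q_i-c)=0,\qquad i=1,\dots,n .
\end{equation}
The \emph{Newtonian problem} is the case $\alpha=1$, $e_i=m_i$. The case $\alpha=0$ belongs to the \emph{logarithmic potential}; for $e_i=m_i$ its planar CCs are the relative equilibria of point vortices with circulations $m_i$. Allowing $e_i\ne m_i$ costs nothing and is needed for Corollary~C.

Taking scalar products with $q_i-c$ and adding gives $\lambda\sum_im_i|q_i-c|^2=\sum_{i<j}e_ie_jr_{ij}^{-\alpha}$, so $\lambda>0$. A dilation by $t$ multiplies $\lambda$ by $t^{-\alpha-2}$. We always count CCs up to similarity, and we represent each class by a configuration with $\lambda=M$, which is unique up to isometry.

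The \emph{dimension} of a configuration is that of its affine span. A CC of dimension $n-2$ is a \emph{Dziobek configuration}. The first examples are the collinear CCs of three bodies, the noncollinear planar CCs of four, and the nonplanar spatial CCs of five. A configuration is \emph{inscribed} if all bodies lie on one sphere, and \emph{nonconvex} if some body lies in the convex hull of the others. A nonconvex configuration is never inscribed.

Chazy \cite{Cha18} and Wintner \cite{Win41} raised the question whether given positive masses have finitely many CCs, and Wintner expected a bound that depends only on $n$. The planar Newtonian case is Smale's sixth problem \cite{Sma98}. Roberts \cite{Rob99} found a continuum of five-body CCs with one negative mass, so a proof has to use positivity.

\subsection{Previous results}
For the Newtonian and the logarithmic potential, finiteness for every $n$ and all positive masses was known, to our knowledge, only in dimension $1$, by Moulton's theorem \cite{Mou10}, and in dimension $n-1$, where \eqref{eq:cc} determines all distances.

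In the planar Newtonian problem, Hampton and Moeckel \cite{HM06} settled four bodies, and Tomar \cite{Tom26a} showed that each cyclic order then carries exactly one convex CC. Albouy and Kaloshin \cite{AK12} treated five bodies outside a set of masses of codimension two. Recent preprints cover all positive masses for five bodies \cite{CT26,LL26a,Tom26b} and for six \cite{Tom26c}, and generic masses for every $n$ \cite{Gen26}. Four vortices were treated in \cite{HM09}.

For Dziobek configurations, Moeckel \cite{Moe01} proved finiteness for every $n$ and generic masses; see Dias \cite{Dia26} for other homogeneous potentials. Hampton and Jensen \cite{HJ11} made the exceptional masses explicit for five bodies, and Liu and Liu \cite{LL26b} removed the exceptions in that case. Their paper is the one closest to ours.

\subsection{Results}

\begin{thmA}
Let $\alpha=0$ and $n\ge3$. For all positive masses and charges there are at most $(2n-1)^n$ Dziobek configurations.
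\end{thmA}

For the other exponents we need two conditions on the masses. Write $m(J)=\sum_{j\in J}m_j$. We call the masses \emph{balanced} if $\{1,\dots,n\}$ is a disjoint union of sets $J_+,J_-,J_1,K_1,\dots,J_s,K_s$, where $s\ge0$, $|J_\pm|\ne1$ and all $J_t,K_t$ are nonempty, such that
\begin{equation}\label{eq:balanced}
m(J_+)-m(J_-)+2\sum_{t=1}^s\varepsilon_t\sqrt{m(J_t)\,m(K_t)}=0
\end{equation}
for some signs $\varepsilon_t=\pm1$. We call the masses \emph{resonant} if there are $k\ge2$ disjoint nonempty sets $J_1,\dots,J_k\subset\{1,\dots,n\}$, cube roots of unity $\zeta_{ij}=\zeta_{ji}$ and a vector $\eta\in(\C^*)^k$ with
\begin{equation}\label{eq:resonant}
Z\eta=0,\qquad\sum_{a=1}^km(J_a)\,\eta_a^3=0,\qquad\text{where}\quad Z_{ab}=\sum_{\substack{i\in J_a,\ j\in J_b\\ i\ne j}}\zeta_{ij}\,m_im_j .
\end{equation}

\begin{thmB}
Let $n\ge3$, let $\alpha\in(-2,2)$ be rational, and let the masses and charges be positive.
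\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The Dziobek configurations that are not inscribed form a semialgebraic set of dimension at most one.
\item If the masses are not balanced, this set is finite.
\item In the Newtonian problem, the inscribed Dziobek configurations are finite in number if the masses are not resonant. The resonant masses lie in a proper algebraic subset.
\end{enumerate}
\end{thmB}

Theorem~B falls short of the conjecture of Chazy and Wintner in dimension $n-2$. For $n\ge6$ we do not decide whether balanced or resonant masses can have infinitely many Newtonian Dziobek configurations.

Theorem~A applies to the logarithmic energy on spheres. For equal charges, Dragnev and Musin \cite{DM19} studied the equilibria of $d+3$ points on $S^d$, and those of at most six points were classified in \cite{ABC25}. We allow arbitrary positive charges.

\begin{corC}
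Let $d\ge1$, $n=d+3$ and $e_1,\dots,e_n>0$. Up to orthogonal maps, the energy $-\sum_{i<j}e_ie_j\log r_{ij}$ of $n$ distinct points on $S^d$ has at most $(2d+5)^{d+3}$ critical points that span $\R^{d+1}$.
\end{corC}

Every body takes part in the relation \eqref{eq:balanced}. A condition on a single mass is therefore enough to exclude it, however special the other masses are.

\begin{corD}
In the Newtonian problem, the noninscribed Dziobek configurations, and hence the nonconvex ones, are finite in number in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item The masses $m_1,\dots,m_{n-1}>0$ are arbitrary, and $m_n>0$ avoids a set of at most $(2n+2)^n$ values determined by them.
\item The largest and the smallest mass satisfy $\sqrt{m_{\max}}+\sqrt{m_{\min}}>\sqrt M$.
\end{enumerate}
\end{corD}

\subsection{Method}
Dziobek's relations describe a configuration by $n$ numbers $x_i$ and a multiplier $\mu$, which vanishes when the configuration is inscribed. As in \cite{AK12,HM06}, infinitely many solutions give a complex curve of solutions. We take from Liu and Liu \cite{LL26b} the plan of showing that $\mu$ is holomorphic on the compact curve and vanishes at the poles of the $x_i$. They carry it out for five bodies by listing the possible degenerations.

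Such a list is not available for general $n$. The difficulty is that a product $x_ix_j$ may tend to $1$ at an unknown rate, and then two of the equations contain a term of unknown size. Our main observation is that these pairs form complete bipartite graphs, apart from the bodies with $x_i\to\pm1$. If we add the equations on one side of such a graph and subtract those on the other side, all terms of unknown size cancel. The positivity of the masses prevents the coefficient of $\mu$ from cancelling as well, unless the $x_i$ stay finite and the masses are balanced. For the logarithmic potential, two further sums with positive coefficients exclude the balanced case and the case $\mu\equiv0$.

The equations are set up in Section~\ref{sec:prelim}. Section~\ref{sec:identity} contains the identity and its consequences for $\mu$. Theorems~A and~B are proved in Sections~\ref{sec:A} and~\ref{sec:B}, and the corollaries in Section~\ref{sec:cons}, which ends with open questions. No computer calculation is used.

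\section{Preliminaries}\label{sec:prelim}

\subsection{Dziobek's relations}
The following lemma is classical \cite{Dzi00,Moe01}. Our normalization is that of \cite{LL26b}, with charges added.

\begin{lemma}\label{lem:dziobek}
Let $q$ be a Dziobek configuration with $\lambda=M$. One can attach to $q$ a pair $(x,\mu)\in\C^n\times\C$, well defined up to a common sign, such that
\begin{equation}\label{eq:dziobek}
\sum_im_ix_i=0,\qquad\frac{e_ie_j}{r_{ij}^{\alpha+2}}=m_im_j(1-x_ix_j),\qquad\sum_{j\ne i}m_jx_jr_{ij}^2=\mu
\end{equation}
for all $i$ and all $j\ne i$. The vector $x$ determines $q$ up to isometry, and $\mu^2$ is real. If $x\ne0$, then $q$ is inscribed if and only if $\mu=0$.
\end{lemma}

\begin{proof}
Put $\omega_{ij}=e_ie_jr_{ij}^{-\alpha-2}-m_im_j$ for $i\ne j$, and $\omega_{ii}=-\sum_{j\ne i}\omega_{ij}$. Because $M(q_i-c)=\sum_jm_j(q_i-q_j)$, equation \eqref{eq:cc} says that $\sum_j\omega_{ij}q_j=0$. So every row of the symmetric matrix $(\omega_{ij})$ is an affine dependence of the $q_j$. In dimension $n-2$ these dependences are the multiples of one vector $\Delta\in\R^n\setminus\{0\}$, with $\sum_j\Delta_j=0$ and $\sum_j\Delta_jq_j=0$. Hence $\omega_{ij}=\sigma\Delta_i\Delta_j$ for some $\sigma\in\R$.

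Set $x_i=\sqrt{-\sigma}\,\Delta_i/m_i$. The matrix $(\omega_{ij})$ determines $x$ up to sign. The first two relations in \eqref{eq:dziobek} follow, and the second shows that $x$ determines all distances. Expanding $r_{ij}^2$ gives the third, with $\mu=\sqrt{-\sigma}\sum_j\Delta_j|q_j|^2$. The bodies lie on a sphere if and only if $|q_j|^2$ is an affine function of $q_j$, and this holds if and only if the vector $(|q_j|^2)_j$ is orthogonal to $\Delta$.
\end{proof}

In particular, at most one Dziobek configuration has $x=0$.

\subsection{The complex equations}
Put
\[
\gamma=\frac2{\alpha+2}=\frac gh,\qquad w_i=m_i^{1-\gamma}e_i^{\gamma}>0,
\]
where $g,h$ are coprime positive integers. The assumption $\alpha<2$ means that $\gamma>\frac12$. By \eqref{eq:dziobek}, $m_im_jr_{ij}^2=w_iw_j\rho_{ij}$ with $\rho_{ij}=(1-x_ix_j)^{-\gamma}$. Every Dziobek configuration therefore gives a point of the complex algebraic set $\cV$ of all $(x,\rho,\mu)$, with $\rho_{ij}=\rho_{ji}$, that satisfy
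\begin{align}
\sum_im_ix_i&=0,\label{eq:lin}\\
\rho_{ij}^{\,h}\,(1-x_ix_j)^g&=1\qquad(i\ne j),\label{eq:rho}\\
\sum_{j\ne i}w_iw_j\,\rho_{ij}\,x_j&=\mu\,m_i\qquad(i=1,\dots,n).\label{eq:row}
\end{align}
Different configurations give different points. We write
\[
p_{ij}=x_ix_j,\qquad E_{ij}=w_iw_j\,\rho_{ij}\,p_{ij}\quad(i\ne j),\qquad E_{ii}=0 .
\]
The matrix $(E_{ij})$ is symmetric, and multiplying \eqref{eq:row} by $x_i$ gives its row sums:
\begin{equation}\label{eq:E}
\sum_jE_{ij}=\mu\,m_ix_i .
\end{equation}

\subsection{Curves of solutions}
A \emph{curve of solutions} is the compact Riemann surface $X$ of an irreducible algebraic curve in $\cV$. The coordinates $x_i,\rho_{ij},\mu$ are meromorphic functions on $X$ and satisfy \eqref{eq:lin}--\eqref{eq:E}. An infinite constructible subset of $\cV$ contains all but finitely many points of some irreducible curve. Thus, if infinitely many points of $\cV$ have $\mu\ne0$, there is a curve of solutions with $\mu\not\equiv0$. If infinitely many have $\mu=\mu_0$, there is one with $\mu\equiv\mu_0$.

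We call $P\in X$ a \emph{point at infinity} if some $x_i$ has a pole at $P$, and a \emph{finite point} otherwise. The functions $\rho_{ij}$ and $\mu$ may have poles at finite points.

\begin{lemma}\label{lem:infinity}
Every curve of solutions has a point at infinity.
\end{lemma}

\begin{proof}
Otherwise all $x_i$ are holomorphic on $X$, hence constant. Then the $\rho_{ij}$ are constant by \eqref{eq:rho}, and $\mu$ is constant by \eqref{eq:row}. This is impossible on a curve.
\end{proof}

\section{An identity for the multiplier}\label{sec:identity}

In this section $X$ is a curve of solutions, $P\in X$, and $\nu$ is the order of vanishing at $P$, with $\nu(0)=+\infty$.

\subsection{The identity}
Two different bodies $i,j$ are \emph{partners} at $P$ if $p_{ij}(P)=1$. For all other pairs, the orders of $x_i$ and $x_j$ determine that of $E_{ij}$.

\begin{lemma}\label{lem:orders}
If $i\ne j$ are not partners, then $\nu(\rho_{ij})\ge0$ and
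\[
\nu(E_{ij})=\begin{cases}\nu(p_{ij})&\text{if }\nu(p_{ij})\ge0,\\ (1-\gamma)\,\nu(p_{ij})&\text{if }\nu(p_{ij})<0.\end{cases}
\]
\end{lemma}

\begin{proof}
Since $p_{ij}(P)\ne1$, we have $\nu(1-p_{ij})=\min(0,\nu(p_{ij}))$. By \eqref{eq:rho}, $\nu(\rho_{ij})=-\gamma\,\nu(1-p_{ij})$.
\end{proof}

For a body $i$ with $x_i\not\equiv0$, define its \emph{class} $J$ and its \emph{opposite class} $K$ by
\[
J=\{j:\ (x_j/x_i)(P)=1\},\qquad K=\{k:\ (x_kx_i)(P)=1\}.
\]
Then $i\in J$, while $K$ may be empty. If $x_i(P)=\pm1$, then $J=K$. In all other cases $J$ and $K$ are disjoint.

\begin{proposition}\label{prop:identity}
Let $x_i\not\equiv0$ and $x_i(P)\ne\pm1$, and let $J,K$ be as above. Then
\begin{equation}\label{eq:identity}
\mu\Bigl(\sum_{j\in J}m_jx_j-\sum_{k\in K}m_kx_k\Bigr)=\sum_{j\in J}\sum_{l\notin K}E_{jl}-\sum_{k\in K}\sum_{l\notin J}E_{kl},
\end{equation}
and no pair of partners occurs on the right.
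\end{proposition}

\begin{proof}
Add the equations \eqref{eq:E} of the bodies in $J$ and subtract those of the bodies in $K$. For $j\in J$ and $k\in K$, the term $E_{jk}=E_{kj}$ appears once with each sign. What remains is \eqref{eq:identity}.

For $j\in J$ we have $x_jx_l=(x_j/x_i)(x_lx_i)$, and the first factor equals $1$ at $P$. So every partner of $j$ lies in $K$. For $k\in K$ we have $x_kx_l=(x_kx_i)(x_l/x_i)$, so every partner of $k$ lies in $J$.
\end{proof}

\subsection{Points at infinity}

\begin{proposition}\label{prop:zero}
The multiplier $\mu$ vanishes at every point at infinity.
\end{proposition}

\begin{proof}
Let $N>0$ be the largest order of a pole of the coordinates $x_l$ at $P$. Choose $i$ with $\nu(x_i)=-N$, and apply Proposition~\ref{prop:identity}. The quotient $x_j/x_i$ takes the value $1$ at $P$ for $j\in J$, and the value $0$ for $j\in K$. Hence the coefficient of $\mu$ in \eqref{eq:identity}, divided by $x_i$, takes the value $m(J)>0$. The left side therefore has order $\nu(\mu)-N$.

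Every product $p_{jl}$ has order at least $-2N$. By Lemma~\ref{lem:orders}, every term on the right has order at least $\min(0,-2(1-\gamma)N)$. This exceeds $-N$, because $\gamma>\frac12$. Hence $\nu(\mu)>0$.
\end{proof}

\subsection{Finite points}

\begin{proposition}\label{prop:pole}
If $\mu$ has a pole at a finite point $P$, then every body has a partner at $P$, and the masses are balanced.
\end{proposition}

\begin{proof}
If $i$ has no partner, the left side of \eqref{eq:row} is holomorphic at $P$ by Lemma~\ref{lem:orders}, and so is $\mu$. Thus every body has a partner. In particular all $x_i(P)$ are nonzero, and the classes are the sets of bodies with a common value $x_i(P)$. Let $J_\pm$ be the set of bodies with $x_i(P)=\pm1$. The partners of its members lie in the same set, so $|J_\pm|\ne1$.

The other bodies fall into pairs of nonempty classes $J_t,K_t$ with values $\xi_t$ and $1/\xi_t$, where $\xi_t\ne\pm1$. For such a pair the right side of \eqref{eq:identity} is holomorphic at $P$, again by Lemma~\ref{lem:orders}. Since $\mu$ has a pole, its coefficient vanishes at $P$:
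\[
m(J_t)\,\xi_t=m(K_t)/\xi_t .
\]
The product of the two sides is $m(J_t)m(K_t)$, so both equal $\varepsilon_t\sqrt{m(J_t)m(K_t)}$ for one sign $\varepsilon_t$. Evaluating \eqref{eq:lin} at $P$ now gives \eqref{eq:balanced}.
\end{proof}

\begin{proposition}\label{prop:vanish}
If $\mu$ has no pole at a finite point of $X$, then $\mu\equiv0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:zero}, $\mu$ is then holomorphic on all of $X$, hence constant. By the same proposition and Lemma~\ref{lem:infinity}, it has a zero.
\end{proof}

\section{Proof of Theorem~A}\label{sec:A}

In this section $\alpha=0$. Then $\gamma=1$, $w_i=e_i$, and
\[
\rho_{ij}=\frac1{1-p_{ij}},\qquad E_{ij}=e_ie_j\,\frac{p_{ij}}{1-p_{ij}} .
\]
The first lemma uses the familiar fact that the potential is constant along a curve of CCs; compare \cite{AK12}.

\begin{lemma}\label{lem:logmu}
On every curve of solutions, $\mu\equiv0$.
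\end{lemma}

\begin{proof}
Multiply \eqref{eq:row} by $dx_i$ and add over $i$. By \eqref{eq:lin},
\[
\sum_{i<j}e_ie_j\,\frac{dp_{ij}}{1-p_{ij}}=\mu\sum_im_i\,dx_i=0 .
\]
Taking the residue at a point $P$ gives $\sum_{i<j}e_ie_j\,\nu(1-p_{ij})=0$. If $P$ is finite, all these orders are nonnegative. The charges are positive, so all of them are zero, and there are no partners at $P$. Propositions~\ref{prop:pole} and~\ref{prop:vanish} give the claim.
\end{proof}

\begin{lemma}\label{lem:nocurve}
There is no curve of solutions.
\end{lemma}

\begin{proof}
Suppose that there is one, and let $P$ be a point at infinity. Let $S$ be the set of bodies with $x_i\not\equiv0$, and note that $E_{ij}\equiv0$ unless $i,j\in S$. By Lemma~\ref{lem:logmu} and \eqref{eq:E}, $\sum_{j\in S}E_{ij}=0$ for every $i\in S$. Multiply this equation by the integer $\nu(x_i)$ and add over $i\in S$. We obtain the following identity of meromorphic functions:
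\[
\sum_{\substack{i<j\\ i,j\in S}}\nu(p_{ij})\,e_ie_j\,\frac{p_{ij}}{1-p_{ij}}=0 .
\]
The terms with $\nu(p_{ij})=0$, which include all pairs of partners, vanish identically. The terms with $\nu(p_{ij})>0$ vanish at $P$. A term with $\nu(p_{ij})<0$ takes the positive value $-\nu(p_{ij})\,e_ie_j$ at $P$. So there is no term of the last kind.

But \eqref{eq:lin} shows that at least two coordinates have a pole at $P$, and their product has negative order. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Lemma~\ref{lem:nocurve} the set $\cV$ is finite. Eliminate the $\rho_{ij}$ and multiply the $i$th equation \eqref{eq:row} by $\prod_{j\ne i}(1-x_ix_j)$. This gives $n$ polynomial equations of degree $2n-1$ in $(x,\mu)\in\C^{n+1}$, to which we add the linear equation \eqref{eq:lin}. In the open set where all $1-x_ix_j$ with $i\ne j$ are nonzero, the solutions are the points of $\cV$, so they are isolated. By B\'ezout's theorem, the number of isolated solutions of $n+1$ polynomial equations in $\C^{n+1}$ is at most the product of the degrees. Hence $|\cV|\le(2n-1)^n$, and Lemma~\ref{lem:dziobek} finishes the proof.
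\end{proof}

\section{Proof of Theorem~B}\label{sec:B}

We disregard the configuration with $x=0$, if there is one. The remaining ones are inscribed if and only if $\mu=0$.

\subsection{Configurations that are not inscribed}
(i) Let $\mu_0\ne0$. By Proposition~\ref{prop:vanish}, no curve of solutions has $\mu\equiv\mu_0$. So only finitely many points of $\cV$ have $\mu=\mu_0$. Since $\alpha$ is rational, the distance vectors $(r_{ij})$ of the noninscribed Dziobek configurations form a semialgebraic set, and $\mu^2$ is a real semialgebraic function on it. Its fibres are finite, so the set has dimension at most one.

(ii) If the set is infinite, there is a curve of solutions with $\mu\not\equiv0$. By Proposition~\ref{prop:vanish}, $\mu$ has a pole at a finite point. By Proposition~\ref{prop:pole}, the masses are balanced. \qed

\subsection{Inscribed configurations}
In the Newtonian problem $\gamma=\frac23$ and $w_i=m_i$. Part (iii) consists of the next two lemmas.

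\begin{lemma}\label{lem:resonant}
If there is a curve of solutions with $\mu\equiv0$, the masses are resonant.
\end{lemma}

\begin{proof}
Let $P$ be a point at infinity, $t$ a local parameter at $P$, and $N$ the largest order of a pole of the $x_i$. Let $J_1,\dots,J_k$ be the classes of the bodies with $\nu(x_i)=-N$. Choose $\eta_a\in\C^*$ such that $x_i=\eta_a^3\,t^{-N}+\cdots$ for $i\in J_a$. Then \eqref{eq:lin} gives $\sum_am(J_a)\eta_a^3=0$, and in particular $k\ge2$.

Let $i\in J_a$, $j\in J_b$ and $i\ne j$. By \eqref{eq:rho}, $(\rho_{ij}p_{ij})^3=p_{ij}^3/(1-p_{ij})^2$, which has the same leading term as $p_{ij}$. Hence
\[
E_{ij}=\zeta_{ij}\,m_im_j\,\eta_a\eta_b\,t^{-2N/3}+\cdots
\]
for a cube root of unity $\zeta_{ij}=\zeta_{ji}$. By Lemma~\ref{lem:orders}, every other pair that is not a pair of partners has $\nu(E_{ij})>-2N/3$. Now apply \eqref{eq:identity} with $J=J_a$. The left side is zero, and the coordinates of the opposite class vanish at $P$. The coefficient of $t^{-2N/3}$ on the right is therefore $\eta_a(Z\eta)_a$. Hence $Z\eta=0$.
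\end{proof}

\begin{lemma}\label{lem:proper}
The resonant masses lie in a proper algebraic subset.
\end{lemma}

\begin{proof}
There are finitely many choices of the sets $J_a$ and the roots $\zeta_{ij}$, and we fix one. Let $\zeta$ be a primitive cube root of unity. We use the ring homomorphism $\mathbb Z[\zeta]\to\mathbb F_3$ that sends $\zeta$ to $1$.

Suppose first that some $J_a$ has at least two elements. Regard the masses as indeterminates, and put $M_a=m(J_a)$ and $S_a=\sum_{i\in J_a}m_i^2$. The reduction of $Z$ has the entries $M_aM_b-\delta_{ab}S_a$ and the determinant
\[
(-1)^k\,S_1\cdots S_k\Bigl(1-\sum_a\frac{M_a^2}{S_a}\Bigr).
\]
The quotients $M_a^2/S_a$ depend on disjoint sets of variables. Over $\mathbb F_3$ such a quotient is not constant when $|J_a|\ge2$, because $M_a^2$ contains mixed terms and $S_a$ does not. So the determinant is not zero. Hence $\det Z$ is a nonzero polynomial in the masses, and \eqref{eq:resonant} forces it to vanish.

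Suppose now that every $J_a$ has one element, and relabel so that $J_a=\{a\}$. Then $Z\eta=0$ says that the vector $(m_a\eta_a)_a$ lies in the kernel of the matrix with zero diagonal and off-diagonal entries $\zeta_{ab}$. The reduction of this matrix differs from minus the identity by a matrix of rank one, so it has rank at least $k-1$. The same then holds for the matrix itself. If its kernel is zero, \eqref{eq:resonant} has no solution. Otherwise the kernel is spanned by a vector $v\ne0$ that does not depend on the masses. The second equation in \eqref{eq:resonant} becomes $\sum_av_a^3/m_a^2=0$, which is a nontrivial relation.
\end{proof}

\section{Consequences and open questions}\label{sec:cons}

\subsection{Proof of Corollary~C}
At a critical point there are real numbers $m_i$ with
\[
\sum_{j\ne i}\frac{e_ie_j}{r_{ij}^2}\,(q_i-q_j)=m_iq_i .
\]
On the unit sphere $\ip{q_i}{q_i-q_j}=\frac12r_{ij}^2$. Hence $m_i=\frac12e_i\sum_{j\ne i}e_j$, which is positive and does not depend on the critical point. Adding the equations gives $\sum_im_iq_i=0$. So $q$ satisfies \eqref{eq:cc} for these masses, with $\alpha=0$, $\lambda=1$ and $c=0$.

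The origin lies in the affine span of the $q_i$. If they span $\R^{d+1}$, the dimension of $q$ is therefore $d+1=n-2$. A similarity between two such critical points fixes their centre of mass $0$ and preserves $|q_1|=1$, so it is orthogonal. Theorem~A now gives the bound. \qed

\subsection{Proof of Corollary~D}
By Theorem~B(ii) it is enough to show that the masses are not balanced.

(a) In a relation \eqref{eq:balanced} the mass $m_n$ occurs in exactly one term, and that term is strictly monotone in $m_n$. So each relation holds for at most one value of $m_n$. A relation is specified by assigning to each body either one of the labels $J_+,J_-$, or one of the labels $J_t,K_t$ with $t\le n/2$ together with the sign $\varepsilon_t$. Hence there are at most $(2n+2)^n$ relations.

(b) Suppose that \eqref{eq:balanced} holds. Each of its terms belongs to a block $J_+$, $J_-$ or $J_t\cup K_t$, and its absolute value is at most the mass of that block. The block of a heaviest body contains a second body, and its term has absolute value at least $2\sqrt{m_{\max}m_{\min}}$. The other terms must cancel it, so
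\[
2\sqrt{m_{\max}m_{\min}}\le M-m_{\max}-m_{\min},
\]
contrary to the hypothesis. \qed

\subsection{Open questions}
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item \emph{Balanced masses.} At a pole of $\mu$ the values of all $x_i$ are real and explicit, by the proof of Proposition~\ref{prop:pole}. For five bodies, Liu and Liu \cite{LL26b} exclude such points by comparing the potential there with a lower bound that holds at real CCs. Can they be excluded for every $n$? This would prove that all positive masses have finitely many nonconvex Newtonian Dziobek configurations.
\item \emph{Inscribed configurations.} The proof of Lemma~\ref{lem:nocurve} works because $E_{ij}$ has a negative limit when $p_{ij}\to\infty$. In the Newtonian problem $E_{ij}$ is unbounded there, and its leading coefficient carries a cube root of unity. Is there a substitute for this sign?
\item \emph{Lower dimensions.} In dimension $n-1-k$ the $x_i$ become vectors in $\C^k$, and $x_ix_j$ becomes a symmetric bilinear form. For $k\ge2$ the partners need not form complete bipartite graphs. Does Theorem~A, with some other bound, hold in dimension $n-3$?
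\end{enumerate}

\end{document}
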